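\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\newcommand{\del}{\!\setminus\!}

\title{Excluding a line from positroids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Boretsky and Walsh proved that a simple rank-$r$ positroid with no
$U_{2,\ell+2}$-minor has at most $\ell(r-1)+1$ elements, and that the extremal
examples are the iterated parallel connections of $(\ell+1)$-point lines.
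We give a short proof of both statements, starting from the definition of a
positroid. One Pl\"ucker relation shows that every nonempty simple positroid has
an element on at most one long line. One induction then gives the bound and the
extremal examples.
\end{abstract}

\section{Introduction}\label{sec:intro}

Much of extremal matroid theory is organized around a question of Kung
\cite{Kung93}.

\begin{problem}\label{prob:Kung}
In a given class of matroids, how large can a simple member of rank $r$ be, and
which members are the largest?
\end{problem}

The answer is finite once a line is excluded: for $\ell\ge 2$, Kung \cite{Kung93}
obtained the bound $(\ell^r-1)/(\ell-1)$ for matroids with no $U_{2,\ell+2}$-minor.
In large rank, Geelen and Nelson \cite{GN} found the exact answer for this class,
and Geelen, Nelson, and Walsh \cite{GNW} found it for the complex-representable
members.

A \emph{positroid} is the column matroid of a real matrix of full row rank with no
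negative maximal subdeterminant. Positroids index the cells of Postnikov's totally
nonnegative Grassmannian \cite{Postnikov}. Boretsky and Walsh
\cite[Theorem 1.2]{BW} settled Problem~\ref{prob:Kung} for positroids that exclude
a line, and our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Boretsky, Walsh \cite{BW}]\label{thm:main}
Let $r$ and $\ell$ be positive integers, and let $M$ be a simple positroid of rank
$r$ with no $U_{2,\ell+2}$-minor. Then $|M|\le \ell(r-1)+1$. For $r\ge 2$, the
bound is attained exactly when $M$ is built from copies of $U_{2,\ell+1}$ by
parallel connections.
\end{theorem}

Only one property of positroids is needed. Call a matroid \emph{thin} if each of
its nonempty simple minors $N$ has an element that lies on at most one long line
of $N$. We show that positroids are thin (Proposition~\ref{prop:thin}), and that
Theorem~\ref{thm:main} holds for all thin matroids (Theorem~\ref{thm:thin}).

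We know of two earlier proofs of the inequality. The original one \cite{BW} works
with ten forbidden minors of rank three and four, drawing on excluded-minor
results of Blum \cite{Blum} and Bonin \cite{Bonin}. After two case analyses, it
contracts a long line and bounds each component of the contraction separately. A
further connectivity argument handles equality. More recently, Chen and Li
\cite{CL} extended the inequality to gammoids, a class that contains the
positroids \cite{CH}. They average over all single-element contractions, using an
estimate derived from the duality between strict gammoids and transversal
matroids, maximal presentations, and Mason's $\alpha$-invariant. They do not
characterize equality. The proof below needs no list of excluded minors, no
connectivity theory, and no gammoids.

Several of our ingredients are borrowed. Counting the points lost under a
contraction is standard \cite{Kung93}, and Boretsky and Walsh already apply it to
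an element that lies on just one long line of a suitable restriction. Our use of
$M(K_4)$ to force a set onto a line also follows them \cite[Claim 5.1.2]{BW}. It
is well known that the Pl\"ucker relation constrains the order of parallel
elements in a rank-two positroid. The simplification comes from two further
observations. First, the middle element of a shortest collinear triple lies on
just one long line of the \emph{whole} positroid. Second, when the bound is
attained, contracting this element reveals a hyperplane that also attains the
bound.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:thin} shows that
positroids are thin, and Section~\ref{sec:examples} treats parallel connections of
lines. The induction is in Section~\ref{sec:proof}. The last two sections concern
other classes and play no part in the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

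\subsection{Matroids}

Our terminology follows Oxley \cite{Oxley}. We write $|M|$ for the number of
elements of $M$ and $\si(M)$ for its simplification. In a simple matroid $M$, a
\emph{line} is a flat of rank two, and it is \emph{long} if it has at least three
elements. Distinct lines share at most one element. For $y\in E(M)$, the matroid
$M/y$ is loopless, and its parallel classes are the sets $L-y$, where $L$ is a
line through $y$. If $F$ is a flat and $y\notin F$, then $(M/y)|F=M|F$.

\subsection{Positroids}

A linear order on $E(M)$ is a \emph{positroid order} if $M$ is represented by a
real matrix of full row rank, with its columns in that order, that has no negative
maximal subdeterminant. We include a proof of the following standard fact
\cite[Proposition 3.5]{ARW}.

\begin{lemma}\label{lem:minors}
A positroid order for $M$ restricts to a positroid order for each minor of $M$.
\end{lemma}

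\begin{proof}
It suffices to consider deleting a non-coloop and contracting a non-loop. For the
former, remove the column. To contract a non-loop $j$, multiply on the left by a
matrix of positive determinant so that column $j$ becomes the first unit vector.
Then negate the columns to the left of $j$, and remove column $j$ and the first
row. By expansion along column $j$, the maximal subdeterminant on a column set $B$
is a positive multiple of the original one on $B\cup j$.
\end{proof}

\section{An element on at most one long line}\label{sec:thin}

Let $\Delta_{ij}$ be the subdeterminant of a $2\times 4$ matrix on columns $i$ and
$j$, taken in the order in which they appear. These numbers satisfy the Pl\"ucker
relation
\begin{equation}\label{eq:plucker}
\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}.
\end{equation}

\begin{proposition}\label{prop:thin}
Every positroid is thin.
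\end{proposition}

\begin{proof}
By Lemma~\ref{lem:minors}, it is enough to find an element on at most one long
line in a nonempty simple positroid $M$. Let $1<2<\dots<n$ be a positroid order.
We may assume that $M$ has a long line. Choose elements $a<b<c$ on a common line
$L$, with $c-a$ as small as possible among all collinear triples of $M$.

Suppose that $b$ lies on a second long line, and let $d$ and $e$ be two other
elements of that line. Neither is in $L$. By minimality, they do not both lie
between $a$ and $c$, so we may assume that $e<a$ or $e>c$. In $M/d$, the set
$\{a,b,c\}$ is still a circuit, and $e$ is parallel to $b$. Hence
$(M/d)|\{a,b,c,e\}$ has rank two, and $\{b,e\}$ is its only pair that is not a
basis. By Lemma~\ref{lem:minors}, this minor is represented by a $2\times 4$
matrix, with column order $(a,b,c,e)$ or $(e,a,b,c)$, in which $\Delta_{be}=0$ and
the other five maximal subdeterminants are positive. In either order,
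\eqref{eq:plucker} gives
\[
0=\Delta_{ac}\Delta_{be}=\Delta_{ab}\Delta_{ce}+\Delta_{ae}\Delta_{bc}>0,
\]
a contradiction. So $L$ is the only long line through $b$.
\end{proof}

\section{The extremal examples}\label{sec:examples}

Let $M_1$ and $M_2$ be simple matroids whose ground sets share exactly one element
$x$. Their \emph{parallel connection} $P=P_x(M_1,M_2)$ is the matroid on
$E(M_1)\cup E(M_2)$ in which a set is a flat precisely when it meets each $E(M_i)$
in a flat of $M_i$. It is simple, it has $M_1$ and $M_2$ as restrictions, and
$r(P)=r(M_1)+r(M_2)-1$ \cite[Section 7.1]{Oxley}. Since also
$|P|=|M_1|+|M_2|-1$, every matroid $M$ built from copies of $U_{2,\ell+1}$ by
parallel connections satisfies
\begin{equation}\label{eq:size}
|M|=\ell(r(M)-1)+1.
\end{equation}
As in \cite{BW}, it will be enough to attach one line at a time.

\begin{definition}
For $\ell\ge 1$, the class $\cM_{2,\ell}$ consists of the copies of
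$U_{2,\ell+1}$. For $r\ge 3$, the class $\cM_{r,\ell}$ consists of the matroids
$P_x(M_1,M_2)$ with $M_1\in\cM_{r-1,\ell}$ and $M_2\cong U_{2,\ell+1}$.
\end{definition}

We need two easy lemmas. The first finds a large flat through a prescribed
element, and the second recognizes when a line has been attached.

\begin{lemma}\label{lem:flat}
If $M\in\cM_{r,\ell}$, then each element $p$ of $M$ lies in a flat that omits
exactly $\ell$ elements of $M$.
\end{lemma}

\begin{proof}
If $r=2$, take $\{p\}$. Otherwise write $M=P_x(M_1,M_2)$ as in the definition. If
$p\in E(M_1)$, take $E(M_1)$. If not, induction gives a flat $F$ of $M_1$ that
contains $x$ and omits exactly $\ell$ elements of $M_1$, and we take
$F\cup E(M_2)$.
\end{proof}

\begin{lemma}\label{lem:attach}
If the ground set of a simple matroid $M$ is the union of a hyperplane $H$ and a
line $K$ with $H\cap K=\{x\}$, then $M=P_x(M|H,M|K)$.
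\end{lemma}

\begin{proof}
Every flat of $M$ meets $H$ and $K$ in flats. Conversely, suppose that $F\cap H$
and $F\cap K$ are flats. To show that $F$ is a flat, we may assume that there is
some $y\in F-H$. The flat $F'=\cl((F\cap H)\cup y)$ has rank $r(F\cap H)+1$ and is
not contained in $H$, so $F'\cap H=F\cap H$. Hence $F\cap K$ and $F'\cap K$ both
equal $K$ if $x\in F$, and both equal $\{y\}$ otherwise. Thus $F=F'$.
\end{proof}

\begin{remark}
The bound of Theorem~\ref{thm:main} is attained in every rank
\cite[Section 4]{BW}; we recall why. The columns $(1,i)^T$ for $0\le i\le\ell$
show that $U_{2,\ell+1}$ is a positroid, and a parallel connection of positroids
is a positroid \cite[Corollary 4.18]{Bonin}. So every member of $\cM_{r,\ell}$ is
a positroid. Suppose that $M\in\cM_{r,\ell}$ has a $U_{2,\ell+2}$-minor, with $r$
minimum. Then $r\ge3$, so $M=P_x(M_1,M_2)$ as above, and some rank-two contraction
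$M/X$ has at least $\ell+2$ points. If $y\notin E(M_1)$, then
$\si(M/y)\cong M_1$, so minimality gives $X\subseteq E(M_1)$. But then $E(M_1)-X$
has rank one in $M/X$, and only $\ell$ other elements remain, a contradiction.
\end{remark}

\section{The main proof}\label{sec:proof}

By Proposition~\ref{prop:thin} and \eqref{eq:size}, Theorem~\ref{thm:main} follows
from the next result.

\begin{theorem}\label{thm:thin}
Let $r$ and $\ell$ be positive integers, and let $M$ be a simple thin matroid of
rank $r$ with no $U_{2,\ell+2}$-minor. Then $|M|\le\ell(r-1)+1$. If $r\ge 2$ and
equality holds, then $M\in\cM_{r,\ell}$.
\end{theorem}

\begin{proof}
We use induction on $r$, the cases $r\le 2$ being immediate. Let $r\ge 3$, and
note that the induction hypothesis applies to every nonempty simple minor of $M$
of smaller rank.

Since $M$ is thin, there are an element $b$ and a line $L$ through $b$ such that
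no other line through $b$ is long. Fix $p\in L-b$. Then $N=M/b\del(L-\{b,p\})$ is
a simplification of $M/b$, and it has rank $r-1$. As $|L|\le\ell+1$, we obtain
\begin{equation}\label{eq:bound}
|M|=|N|+(|L|-1)\le \ell(r-2)+1+\ell=\ell(r-1)+1.
\end{equation}

Now suppose that equality holds in \eqref{eq:bound}. Then $|N|=\ell(r-2)+1$, so
$N\in\cM_{r-1,\ell}$ by induction. By Lemma~\ref{lem:flat}, some flat $F$ of $N$
contains $p$ and omits a set $D$ of exactly $\ell$ elements. Restoring the
elements parallel to $p$ gives the flat $F\cup(L-b)$ of $M/b$. Therefore
\[
H=F\cup L=E(M)-D
\]
is a proper flat of $M$ with $\ell(r-2)+1$ elements. By induction applied to
$M|H$, the flat $H$ is a hyperplane and $M|H\in\cM_{r-1,\ell}$.

\begin{claim}
The set $D$ is contained in a line that meets $H$.
\end{claim}

\begin{proof}
This is clear if $|D|=1$, so let $|D|\ge 2$. The line through any two elements
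$y,z\in D$ meets $H$. Otherwise $(M/y)|(H\cup z)$ would be a simple minor of rank
$r-1$ with $\ell(r-2)+2$ elements, contrary to the induction hypothesis.

It remains to show that $D$ has rank two. Suppose that
$\{y_1,y_2,y_3\}\subseteq D$ is independent, and for $i<j$ let $h_{ij}$ be the
element of $H$ on the line through $y_i$ and $y_j$. Any two of these three lines
meet only in an element of $D$, so $h_{12},h_{13},h_{23}$ are distinct. They are
also collinear, since they lie in $H\cap\cl(\{y_1,y_2,y_3\})$, which is a flat
properly contained in a flat of rank three. In the restriction of $M$ to the six
elements $y_i$ and $h_{ij}$, a copy of $M(K_4)$, every element therefore lies on
two long lines. This is impossible, as $M$ is thin.
\end{proof}

Let $K$ be the line given by the claim. It is not contained in $H$, so it meets
$H$ in a single element $x$. Thus $K=D\cup x$ and $M|K\cong U_{2,\ell+1}$. By
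Lemma~\ref{lem:attach}, we conclude that $M=P_x(M|H,M|K)\in\cM_{r,\ell}$.
\end{proof}

\section{Other minor-closed classes of matroids}\label{sec:other}

Boretsky and Walsh obtain the same conclusion for every minor-closed class of
transversal matroids \cite[Theorem 6.10]{BW}. Examples include the lattice path,
multi-path, colaminar, bicircular, and path-circular matroids
\cite[Section 6]{BW}. This result also follows from Theorem~\ref{thm:thin},
because the next proposition shows that the members of any such class are thin.

\begin{proposition}
Every nonempty simple transversal matroid has an element on at most one long line.
\end{proposition}

\begin{proof}
Fix a presentation $(A_1,\dots,A_m)$ and put
$s(X)=\{i: A_i\cap X\ne\emptyset\}$, so that $r(X)\le|s(X)|$. By Hall's theorem,
$|s(C)|=2$ for every three-element circuit $C$. If $e$ is on two long lines, then
it belongs to three-element circuits $C$ and $C'$ with $r(C\cup C')=3$. Thus
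$s(C)\ne s(C')$, and the nonempty set $s(\{e\})\subseteq s(C)\cap s(C')$ is a
singleton. If every element were on two long lines, then two elements of a
three-element circuit would have the same singleton, and so would be parallel.
\end{proof}

\begin{remark}
The general result \cite[Theorem 5.1]{BW} assumes, in place of thinness, that ten
particular minors are absent. Our hypothesis loses no generality. To check this we
quote, for this comparison only, the first half of \cite[Claim 5.1.1]{BW}: if $M$
satisfies the hypotheses of that theorem, $L$ is a long line, and $Y$ is a
component of $M/L$, then at most two elements of $L$ lie on long lines that meet
$Y$.

Those hypotheses pass to simple minors, so it suffices to rule out a nonempty such
$M$ in which every element is on two long lines. Let $G$ be the long-line graph of
$M$ \cite{Kung88}, in which two elements are adjacent if they share a long line.
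Restricting $M$ to a component of $G$, we may assume that $G$ is connected. Choose
a long line $L$ and a component $X$ of $G-L$ with $|X|$ maximum. For each long
line $L'\ne L$, the matroid $(M/L)|(L'-L)$ is connected, so $X$ lies within one
component of $M/L$. Hence some $e\in L$ has no neighbor in $X$. As $G$ is
connected, some $f\in L-e$ does have one. A second long line $L'$ through $e$
avoids $X\cup f$, so $G-L'$ has a component larger than $X$, a contradiction.
\end{remark}

\section{Future work}\label{sec:future}

Not every gammoid is thin. The rank-three matroid whose long lines are the rows
and columns of a $3\times3$ grid is a gammoid \cite[Section 7.2]{BW}, and each of
its elements is on two long lines. So Theorem~\ref{thm:thin} does not recover the
bound of Chen and Li \cite{CL} for gammoids, and we leave the corresponding
equality question open.

\begin{problem}
Let $r\ge2$. Must a simple rank-$r$ gammoid with $\ell(r-1)+1$ elements and no
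$U_{2,\ell+2}$-minor belong to $\cM_{r,\ell}$?
\end{problem}

\end{document}
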